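\documentclass[12pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand\dcl{\mathrm{dcl}}
\newcommand\acl{\mathrm{acl}}
\newcommand\tp{\mathrm{tp}}
\newcommand\Td{T_\Delta}
\newcommand\Ld{L_\Delta}
\newcommand\Meq{M^{\mathrm{eq}}}
\newcommand\prol[1]{\nabla_{\!#1}}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\ind{\downarrow}

\title{On groups interpretable in fields with generic derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

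\begin{abstract}
We consider algebraically bounded or o-minimal fields of characteristic zero
with finitely many generic derivations, commuting or not. We show that every
definable group embeds definably in a group which is definable, with no
quotient, without the derivations. Likewise, every interpretable group embeds
in a group interpretable without the derivations. This strengthens a theorem of
Pillay, Point and Rideau-Kikuchi. On the way, we prove the conjecture of
Fornasiero and Terzo that generic derivations create no new imaginaries.
\end{abstract}

\section*{Introduction}

Adding derivations to a field produces many new definable groups. One may ask
whether each of them is a subgroup of a group that was already there.

For differentially closed fields, Pillay \cite{Pil97} showed that the answer is
yes. We study the question for generic derivations on other fields. Throughout,
$T$ is a complete theory of fields of characteristic $0$, possibly with more
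structure, which eliminates quantifiers in a language $L$. We assume one of the
following.
\begin{itemize}
\item $T$ is \emph{algebraically bounded}: in its models, $\acl$ is relative
field theoretic algebraic closure over $\dcl(\emptyset)$. These are the
geometric theories of enriched fields of \cite{PPR}. They include real closed,
$p$-adically closed, henselian valued and pseudofinite fields.
\item $T$ is an o-minimal expansion of the theory of real closed fields.
\end{itemize}
In the first case, every derivation is called \emph{compatible}. In the second,
a derivation $D$ is compatible if $Df(a)=\sum_i\frac{\partial f}{\partial
x_i}(a)Da_i$ for every $\emptyset$-definable function $f$ which is $C^1$ around
$a$.

Let $\Delta=\{\partial_1,\ldots,\partial_\ell\}$ and $\Ld=L\cup\Delta$. Consider
the models of $T$ with $\ell$ compatible derivations, prescribed on
$\dcl(\emptyset)$. We may require the derivations to commute, or not. Either
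theory has a model completion, by \cite{FT24} in the algebraically bounded case
and by \cite{FK,FKM} in the o-minimal case. We write $\Td$ for any one of these
model completions. Our main result is the following.

\begin{Theorem*}[Theorem~\ref{main}]
Let $K\models\Td$.
\begin{enumerate}
\item Every group $\Ld$-definable in $K$ has an $\Ld$-definable embedding into a
group $L$-definable in $K$.
\item Every group $\Ld$-interpretable in $K$ has an $\Ld$-definable embedding
into a group $L$-interpretable in $K$.
\end{enumerate}
\end{Theorem*}

We can also arrange that any given definable subset of the group is the trace of
an $L$-definable set. If the group is given over a definably closed set $A$, the
target is $L$-interpretable over $A$ and the embedding is defined over $A$. In
the first statement, identifying the target with a subset of some $K^n$ may use
finitely many further parameters. They can be taken in any elementary
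substructure containing $A$; we do not know if they are always avoidable.

The closest earlier result is due to Pillay, Point and Rideau-Kikuchi
\cite{PPR}. For algebraically bounded $T$ and commuting derivations, they embed
every $\Ld$-definable group in an $L$-\emph{interpretable} group. Before that,
Peterzil, Pillay and Point \cite{PPP22} had obtained an $L$-\emph{definable}
target, also for o-minimal $T$, but only for finite-dimensional groups; see also
\cite{PPP25}. The theorem above removes the quotient in every dimension. It also
covers infinite-dimensional groups in the o-minimal case, non-commuting
derivations, and interpretable groups.

To treat interpretable groups, we prove a conjecture of Fornasiero and Terzo
\cite[Conjecture~3.7]{FT25}.

\begin{Theorem*}[Theorem~\ref{EI}]
Every imaginary of $\Td$ is interdefinable with an imaginary of $T$.
\end{Theorem*}

This was known for o-minimal $T$ \cite{FK,FKM}, in the presence of a suitable
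definable topology \cite{CKP,FT25}, and for simple $T$ eliminating imaginaries
\cite{FT25}. The topological proofs follow an idea of Tressl: one approximates a
definable set using the closure of its prolongation. Our proof has the same
outline, with Corollary~\ref{envelope} and Lemma~\ref{representative} taking the
place of the topology.

As in \cite{PPR}, the central step for groups is to show that the $L$-type of
the prolongations of generic points is definable. There, generic points come
from Morley rank in differentially closed fields. This rank does not see
o-minimal functions and is not available for non-commuting derivations. We
define generics by independence instead, as is done in simple theories
\cite{Pil98}, and obtain their existence and definability from a bound on chains
of translations. The quotient is then removed by a separate argument: in
suitable coordinates the group law is algebraic, and after differentiating
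enough times it becomes $L$-definable.

\section{Fields with generic derivations}

We work in a model $M\models\Td$ which is sufficiently saturated and
homogeneous, in $\Ld$ and in $L$. We write $\Meq$ for the imaginaries of the
\emph{reduct to $L$}. The symbols $\dcl$, $\acl$, $\tp$ and $\equiv$ always
refer to $L$ and are computed in $\Meq$. Parameter sets are small. Tuples from
$M$ are called \emph{real}, and $B^\circ=B\cap M$. Unless stated otherwise, a
definable set is a subset of a sort of $\Meq$. We abbreviate ``$L$-definable
over $A$'' to ``$L(A)$-definable''. Definable maps are made total, when
convenient, by a default value.

The theory $T$ is geometric, so the following applies.

\begin{Fact}[{\cite[Section~3]{Gag}, \cite[Section~2]{Joh}}]
\label{dim}
The $\acl$-dimension of real tuples extends to a function $\dim(a/A)$, for $a$ a
finite tuple and $A$ a subset of $\Meq$. It is invariant, additive, decreasing
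in $A$ and of finite character. It vanishes if $a\in\acl(A)$, and conversely if
$a$ is real. The associated independence relation $\ind$ is symmetric and
transitive and satisfies extension.

For $L(A)$-definable $X$, let $\dim X=\max_{a\in X}\dim(a/A)$, with
$\dim\emptyset=-\infty$. This does not depend on $A$ and is definable in
families. Moreover, $\dim(a/A)$ is the least dimension of an $L(A)$-definable
set containing $a$.
\end{Fact}

In particular, the condition $\dim(x/Ay)\geq d$ on $(x,y)$ is type-definable
over $A$. A point $a\in X$ is \emph{$L$-generic} over $A$ if $\dim(a/A)=\dim X$.
We write $X\approx Y$ if $\dim(X\triangle Y)<\dim X$, and call $Y\subseteq X$
\emph{large} if $X\approx Y$.

Fix $A$. A \emph{neighbourhood} of $a$ is an $L(A)$-definable set in which $a$
is $L$-generic over $A$. A property holds \emph{for all $a'$ near $a$} if it
holds for all $L$-generic points over $A$ of some neighbourhood of $a$. Such
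properties are closed under finite conjunctions and include the formulas of
$\tp(a/A)$.

\begin{Lemma}
\label{near}
Let $f$ be an $L(A)$-definable map.
\begin{enumerate}
\item For all $a'$ near $a$, we have $\dim(f(a')/A)=\dim(f(a)/A)$.
\item If $Y$ is a neighbourhood of $a$, then every $b'$ near $f(a)$ is the image
of an $L$-generic point of $Y$ over $A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $d=\dim(a/A)$ and $e=\dim(f(a)/A)$, so that $\dim(a/Af(a))=d-e$. By
Fact~\ref{dim}, $a$ has a neighbourhood whose image has dimension $e$ and on
which the fibers of $f$ have dimension at most $d-e$. Additivity gives the first
item. The fiber of $Y$ above $f(a)$ has dimension at least $d-e$, hence so does
the fiber above any $b'$ near $f(a)$. An $L$-generic point of that fiber over
$Ab'$ has dimension $d$ over $A$.
\end{proof}

The dimension of an imaginary is carried by a real tuple.

\begin{Lemma}
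\label{real part}
On each sort $S$ of $\Meq$ there is a real-valued $L(\emptyset)$-definable map
$r$ such that $\dim(e/r(e))=0$ for all $e\in S$.
\end{Lemma}

\begin{proof}
If $T$ is o-minimal, it eliminates imaginaries. Assume that $T$ is algebraically
bounded. Let $e\in S$, let $x$ be real with $e\in\dcl(x)$, and let $X\ni x$ be
$L(e)$-definable of dimension $\dim(x/e)$. The Zariski closure of $X$ has
algebraic dimension $\dim X$, and its field of definition is generated by a real
tuple $b\in\dcl(e)$. So $\dim(x/b)\leq\dim(x/be)$, and $\dim(e/b)=0$ by
additivity. Hence $e$ lies in an $L(\emptyset)$-definable set carrying a
real-valued $L(\emptyset)$-definable map with fibers of dimension at most $0$.
Finitely many such sets cover $S$, and we concatenate the maps.
\end{proof}

Thus, if $B=\dcl(B)$ and $u$ is real, then $\dim(u/B)=\dim(u/B^\circ)$ and
$\acl(Bu)^\circ=\acl(B^\circ u)^\circ$.

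We turn to derivations. By a \emph{subfield} we mean a set $F\subseteq M$ with
$F=\dcl(F)^\circ$. Bases and independent families of real elements are taken in
the sense of $\acl$.

\begin{Fact}
\label{der}
Let $F$ be a subfield and let $D:F\to F$ be a compatible derivation.
\begin{enumerate}
\item If the family $v$ is independent over $F$, then $D$ extends to a
compatible derivation $\acl(Fv)^\circ\to M$ with any prescribed values on $v$.
\item If moreover $v$ is finite and $c\in\acl(Fv)^\circ$, there are
$\chi\in\tp(v,c/F)$ and $L(F)$-definable functions $h_j$ such that
\[D'c'=h_0(v',c')+\textstyle\sum_{j\geq 1}h_j(v',c')D'v'_j\]
whenever $\chi(v',c')$ holds and $D'$ is a compatible extension of $D$ to a
subfield containing $v'$ and $c'$.
\item Linear combinations and commutators of compatible derivations are
compatible.
\end{enumerate}
\end{Fact}

Items 1 and 3 are classical in the algebraically bounded case; see \cite{FK} for
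the o-minimal case. For item 2, in the first case let $P(v,y)$ be a minimal
polynomial of $c$ and let $\chi$ say that $P=0$ and $\partial P/\partial y\neq0$.
In the second case, write $c=f(b,v)$ with $f$ definable over $\emptyset$ and
$b\in F$ independent, and note that $f$ is $C^1$ on a $\emptyset$-definable open
set containing $(b,v)$.

We use the following consequences freely. Let $C$ be a subfield with
$Fu\subseteq C\subseteq\acl(Fu)$. A compatible extension of $D$ to $C$ is
determined by its values on $u$, and it preserves $C$ if these values lie in
$C$. Two compatible derivations of $C$ commute if they commute on $F$ and $u$.

Call an $\ell$-tuple of compatible derivations of a subfield \emph{admissible};
in the commuting case we also require that they commute. Admissible tuples
amalgamate:
\begin{itemize}
\item[$(\dagger)$] Suppose that subfields $F_1,\ldots,F_n$ are independent over
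a common subfield $F$, and carry admissible tuples extending a given one on $F$.
Then these tuples have a common admissible extension to any subfield $C$
containing all the $F_i$.
\end{itemize}
Indeed, choose bases of the $F_i$ over $F$, complete their union to a basis of
$C$ over $F$, and send the additional elements to $0$.

A set $A\subseteq\Meq$ is \emph{closed} if $A=\dcl(A)$ and $A^\circ$ is stable
under $\Delta$. A map between closed sets is \emph{differential} if it commutes
with $\Delta$ on real elements. Let $\Theta$ be the free monoid on $\Delta$, or
the free commutative monoid in the commuting case. For real $a$, let
$\prol{n}a=(\theta a)_{|\theta|\leq n}$ and
$\prol{\omega}a=(\theta a)_{\theta\in\Theta}$. For $e$ in another sort, let
$\prol{n}e=(e,\prol{n}r(e))$, for $n\leq\omega$, with $r$ fixed as in
Lemma~\ref{real part}. On tuples, $\prol{n}$ acts componentwise.

The next three statements extend to imaginaries some known facts on real tuples;
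compare \cite[Section~1]{PPR} and the Extension Theorem of \cite{FT25}.

\begin{Lemma}
\label{embed}
\begin{enumerate}
\item A differential $L$-elementary bijection between closed sets is
$\Ld$-elementary.
\item Let $A$ be closed, let $A\subseteq B=\dcl(B)$, and let $D$ be an
admissible tuple on $B^\circ$ which agrees with $\Delta$ on $A^\circ$. Then
there is an $L$-elementary map $f:B\to\Meq$ over $A$ with $fD_i=\partial_if$ on
$B^\circ$ for all $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By $(\dagger)$, admissible tuples extend to models of $T$, and two models of $T$
with admissible tuples amalgamate over any common differential subfield. The
amalgam embeds in a model of $\Td$. As $\Td$ is model complete and $M$ is
saturated, both items hold for subfields. We call this the real case.

Let $f:B\to B'$ be as in the first item. Choose a real tuple $x$ with
$B\subseteq\dcl(x)$ and a basis $v\subseteq x$ over $B^\circ$. Extend $v$ to a
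family $w=(v_\theta)_{\theta\in\Theta}$, independent over $B$, with $v_1=v$. Let
$N\preccurlyeq M$ be a small model of $\Td$ with $B,B'\subseteq\dcl(N)$. Moving
$(x,w)$ over $B$, we may assume that $w$ is independent over $N$. The rule
$D_iv_\theta=v_{\partial_i\theta}$ extends $\Delta|_N$ to an admissible tuple on
$\acl(Nw)^\circ$. By the real case, we may move $(x,w)$ over $N$ so that
$w=\prol{\omega}v$. In the same way, $f(\tp(x,w/B))$ has a realization $(x',w')$
with $w'=\prol{\omega}v'$.

Extend $f$ by $(x,w)\mapsto(x',w')$. The subfield $C=\dcl(B^\circ xw)^\circ$ is
contained in $\acl(B^\circ w)$. So it is stable under $\Delta$ and the extended
map is differential on $C$, hence $\Ld$-elementary on $C$. Since
$B\subseteq\dcl(C)$, the first item follows.

For the second item, extend $D$ to a small $L$-elementary substructure $N$ with
$B\subseteq\dcl(N)$. The real case gives an $L$-elementary map $g$ on $\dcl(N)$
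which fixes $A^\circ$ and carries $D$ to $\Delta$. By the first item, $g|_A$
extends to an $\Ld$-automorphism $\sigma$. Take $f=\sigma^{-1}g|_B$.
\end{proof}

\begin{Lemma}
\label{amalg}
Let $A\subseteq B_1,\ldots,B_n$ be closed and let $u_i$ be a tuple from $B_i$.
Let $u'_i\equiv_Au_i$ be such that $u'_1,\ldots,u'_n$ are independent over $A$.
Then there are $\Ld$-automorphisms $\sigma_i$ over $A$ such that the sets
$\sigma_i(B_i)$ are independent over $A$ and
$(\sigma_1u_1,\ldots,\sigma_nu_n)\equiv_A(u'_1,\ldots,u'_n)$.
\end{Lemma}

\begin{proof}
Using extension $n$ times, extend the maps $u_i\mapsto u'_i$ to $L$-elementary
maps $f_i$ on $B_i$, over $A$, whose images are independent over $A$. Transport
$\Delta$ along each $f_i$. By $(\dagger)$, we get an admissible tuple on the
real part of $B=\dcl(\bigcup_if_i(B_i))$. Let $f$ be given by
Lemma~\ref{embed}.2. Each $ff_i$ is differential, so it extends to an
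$\Ld$-automorphism $\sigma_i$.
\end{proof}

\begin{Corollary}
\label{QE}
Let $A$ be closed.
\begin{enumerate}
\item The set $\gen{Aa}=\dcl(A\prol{\omega}a)$ is closed, and it is the
$\Ld$-definable closure of $Aa$ in $\Meq$.
\item Every $\Ld(A)$-definable set is of the form $\prol{n}^{-1}(Y)$, with $Y$
an $L(A)$-definable set.
\item Every $\Ld(A)$-definable map is a restriction of some $F\circ\prol{n}$,
with $F$ an $L(A)$-definable map.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Lemma~\ref{real part}, $\gen{Aa}^\circ\subseteq\acl(A^\circ\prol{\omega}r(a))$.
So $\gen{Aa}$ is closed. For the same reason, if
$\prol{\omega}a\equiv_A\prol{\omega}a'$, the induced map $\gen{Aa}\to\gen{Aa'}$
is differential, and therefore $\Ld$-elementary. Compactness gives the second
item.

Let $B$ be closed and let $c\in\Meq$ be $\Ld$-definable over $B$. By
Lemma~\ref{amalg}, a real element outside $\acl(B)$ has two independent, hence
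distinct, $\Ld$-conjugates over $B$. So $\dcl(Bc)^\circ\subseteq\acl(B^\circ)$.
It follows that, for any $c'\equiv_Bc$, the map $\dcl(Bc)\to\dcl(Bc')$ is a
differential map of closed sets. It is then $\Ld$-elementary, so $c'=c$. Thus
$c\in B$, which proves the first item.

By the first item and compactness, an $\Ld(A)$-definable map is of the form
$F_i\circ\prol{n}$ on each of finitely many $\Ld(A)$-definable pieces. The
second item allows us to glue the $F_i$.
\end{proof}

For closed $A$, we write $a\ind^\Delta_Ab$ if $\gen{Aa}\ind_A\gen{Ab}$, and we
speak of \emph{$\Delta$-independence}. This relation is symmetric. It is
transitive because $\gen{Aab}=\dcl(\gen{Aa}\gen{Ab})$. By Lemma~\ref{amalg}, it
satisfies extension for $\Ld$-types.

The last lemma of this section will be used to remove quotients.

\begin{Lemma}
\label{differentiate}
Let $A$ be closed and let $X$ be an $\Ld(A)$-definable set of pairs of real
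tuples such that $c\in\acl(Ab)$ for all $(b,c)\in X$. For every $k$, there is an
$L(A)$-definable map $H$ with $\prol{k}c=H(\prol{k}b,c)$ for all $(b,c)\in X$.
\end{Lemma}

\begin{proof}
By Fact~\ref{der}.2, each point of $X$ lies in an $L(A)$-definable set on which
$\prol{1}c$ is an $L(A)$-definable function of $(\prol{1}b,c)$. Finitely many of
these sets cover $X$, which gives the case $k=1$. To go from $k$ to $k+1$, apply
this case to the set of pairs $(\prol{k}b,\prol{k}c)$.
\end{proof}

\section{Envelopes and imaginaries}

We first show that the $L$-types realized in an $\Ld$-definable set form an open
set, in the sense of the neighbourhoods defined above.

\begin{Proposition}
\label{open}
Let $A$ be closed, let $X$ be $\Ld(A)$-definable and let $a\in X$. Then every
$a'$ near $a$ has the same $L$-type over $A$ as some element of $X$.
\end{Proposition}

\begin{proof}
The set $X$ is the image, under an $L$-definable quotient map, of an
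$\Ld(A)$-definable subset of some $M^m$. Let $b$ be a preimage of $a$. By
Corollary~\ref{QE}.2 and Lemma~\ref{near}.2, it suffices to show that, for all
large $N$, every $u'$ near $u=\prol{N}b$ has the $L$-type over $A$ of some
$\prol{N}b'$. By Lemma~\ref{embed}.2, it is enough to extend $\Delta|_{A^\circ}$
to an admissible tuple $D$, on an $\acl$-closed subfield containing $u'$, for
which $u'$ is an $N$-th prolongation. For a subtuple $v$ of $u$, we write $v'$
for the corresponding subtuple of $u'$.

\emph{The non-commuting case.} Let $v$ be a basis of $\prol{N-1}b$ over
$A^\circ$. For each entry $c$ of $\prol{N-1}b$ and each $i$, Fact~\ref{der}.2
gives a formula $\chi(v,c)$ and an identity
$\partial_ic=h_0(v,c)+\sum_jh_j(v,c)\partial_iv_j$. These are $L(A)$-formulas in
the entries of $u$. For $u'$ near $u$ they still hold, and $v'$ is independent
by Lemma~\ref{near}.1. Choose $D$ on $\acl(A^\circ u')^\circ$ such that
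$D_iv'_j$ is the entry of $u'$ in the position of $\partial_iv_j$. Then $D_ic'$
is the entry in the position of $\partial_ic$, for every $c$, as required.

\emph{The commuting case.} Order the pairs $\xi=(\theta,i)$ first by $|\theta|$
and then lexicographically, and write $b_\xi=\theta b_i$. This order has type
$\omega$ and is preserved by the action of $\Theta$. Call $\xi$
\emph{principal} if $b_\xi\in\acl(A^\circ,b_\eta:\eta<\xi)$, and
\emph{parametric} otherwise. By Fact~\ref{der}.2, the set of principal pairs is
stable under $\Theta$. By Dickson's lemma, for $N$ large, it is generated by
pairs of order at most $N$.

Let $v=(v_1,\ldots,v_s)$ list the parametric derivatives of order at most $N$,
and let $t$ list the other parametric derivatives. Then $vt$ is independent over
$A^\circ$ and $u$ lies in $F=\acl(A^\circ v)^\circ$. We equip $F$ with
\emph{auxiliary} compatible derivations $\epsilon_1,\ldots,\epsilon_\ell,
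\delta_1,\ldots,\delta_s$. Here $\epsilon_i$ extends $\partial_i|_{A^\circ}$ and
kills $v$, while $\delta_j$ kills $A^\circ$, sends $v_j$ to $1$ and kills the
other $v_k$. The auxiliary derivations commute, and on $F$ we have
\begin{equation}
\label{chain rule}
\partial_i=\epsilon_i+\textstyle\sum_j(\partial_iv_j)\,\delta_j.
\end{equation}
Let $R\subseteq F$ be the smallest ring which contains $A^\circ$ and $u$ and is
stable under the auxiliary derivations.

\begin{Claim}
Every $b_\xi$ lies in $R[t]$. Hence $R[t]$ is stable under $\Delta$.
\end{Claim}

\begin{proof}
We argue by induction on $\xi$. The parametric case is clear, so let
$\xi=\theta\eta$ with $\eta$ principal of order at most $N$. Let $w$ consist of
the $v_j$ with index below $\eta$, and let $R_\eta=R\cap\acl(A^\circ w)$. This
ring contains $b_\eta$, is stable under the auxiliary derivations, and is killed
by $\delta_j$ if $v_j\notin w$. Iterating \eqref{chain rule}, we see that
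$\theta b_\eta$ is a polynomial over $R_\eta$ in the $\theta'v_j$, where
$v_j\in w$ and $\theta'$ divides $\theta$. All of these have index below $\xi$,
so $b_\xi\in R[t]$. The second assertion follows from the first and
\eqref{chain rule}.
\end{proof}

For $u'$ near $u$, Lemma~\ref{near}.1 shows that $v'$ is a basis of $u'$ over
$A^\circ$. So $F'=\acl(A^\circ v')^\circ$ contains $u'$ and has its own
auxiliary derivations. For each word $\alpha$ in the auxiliary derivations,
there is an $L(A)$-definable map $h_\alpha$ such that $\alpha u'=h_\alpha(u')$
for all $u'$ near $u$, including $u$ itself. This follows from Fact~\ref{der}.2
by induction on $\alpha$. So any given auxiliary differential polynomial over
$A^\circ$ which vanishes at $u$ also vanishes at all $u'$ near $u$.

By the Ritt--Raudenbush basis theorem \cite[Chapter~III]{Kol}, the ideal of all
these polynomials is finitely generated as a radical differential ideal. Hence,
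for all $u'$ near $u$, there is a ring morphism $g:R\to F'$ over $A^\circ$ which
sends $u$ to $u'$ and commutes with the auxiliary derivations.

Choose $t'$ independent over $F'$ and extend $g$ to $R[t]$ by $t\mapsto t'$. Let
$D_i$ be the compatible derivation of $\acl(A^\circ v't')^\circ$ which extends
$\partial_i|_{A^\circ}$ and satisfies $D_iv'=g(\partial_iv)$ and
$D_it'=g(\partial_it)$. On $F'$ we have
$D_i=\epsilon_i+\sum_jg(\partial_iv_j)\delta_j$. Comparing with
\eqref{chain rule}, we get $D_ig=g\partial_i$ on $R$, and thus on $R[t]$. So the
$D_i$ commute on $A^\circ$, $v'$ and $t'$, and $D$ is admissible. Finally,
$u'=g(\prol{N}b)$ is the $N$-th prolongation of $g(b)$ with respect to $D$.
\end{proof}

\begin{Definition}
Let $X$ be a nonempty $\Ld$-definable set. An $L$-definable set $Y\supseteq X$
is an \emph{envelope} of $X$ if $X$ meets every $L$-definable subset of $Y$ of
dimension $\dim Y$, with arbitrary parameters. We also say that $X$ is
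\emph{dense} in $Y$.
\end{Definition}

If $Y$ is an envelope of $X$ and $Z\supseteq X$ is $L$-definable, then $Y\cap Z$
is large in $Y$ and is again an envelope. In particular, any two envelopes
$Y,Y'$ of $X$ satisfy $Y\approx Y'$.

\begin{Corollary}
\label{envelope}
Let $A$ be closed. Every nonempty $\Ld(A)$-definable set $X$ has an
$L(A)$-definable envelope.
\end{Corollary}

\begin{proof}
Cover $X$ by finitely many of the neighbourhoods given by
Proposition~\ref{open}, and let $Y$ be their union. Let $Z\subseteq Y$ have
dimension $\dim Y$ and be $L$-definable over a closed set $B\supseteq A$. Let
$y$ be $L$-generic in $Z$ over $B$. Then $y\ind_AB$, and $y$ is $L$-generic over
$A$ in one of the neighbourhoods. So $y\equiv_Aa$ for some $a\in X$. By
Lemma~\ref{amalg}, applied to $\gen{Aa}$ and $B$, some $\Ld$-conjugate $a'$ of
$a$ over $A$ satisfies $a'\equiv_By$. Then $a'\in X\cap Z$.
\end{proof}

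Envelopes are only unique up to $\approx$. The next lemma, which only uses
Fact~\ref{dim}, gives a representative defined over the class.

\begin{Lemma}
\label{representative}
Let $(Y_s)_s$ be an $L(\emptyset)$-definable family and let $\dim Y_t=d\geq0$.
Let $e\in\Meq$ be the class of $t$ for the equivalence relation
$\dim(Y_s\triangle Y_{s'})<d$. Then there is an $L(e)$-definable set
$Y^*\approx Y_t$.
\end{Lemma}

\begin{proof}
Let $P=\{x\in Y_t:\dim(x/t)=d\}$. Let $x\in P$ and let $s\equiv_et$ be such that
$x\ind_es$. We claim that $\dim(x/e)=d$ and $x\in Y_s$. Choose $s'\equiv_et$
with $s'\ind_etsx$. Then $\dim(x/ts')=d$, so $x\in Y_{s'}$. Hence
$d\leq\dim(x/e)=\dim(x/s')\leq d$. Now $\dim(x/ss')=\dim(x/s)=d$, so $x\in Y_s$.

The set $P^*$ of conjugates over $e$ of points of $P$ is type-definable over
$e$. By the claim and compactness, it is contained in an $L(e)$-definable set
$Y'$ of dimension $d$. Let $Q=\{x\in Y'\setminus Y_t:\dim(x/t)=d\}$, and define
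$Q^*$ likewise. Suppose that $x'\in Q$ is conjugate over $e$ to some $x\in P$,
and choose $s$ with $(x,s)\equiv_e(x',t)$. Since $x'\ind_et$, the claim gives
$x\in Y_s$. So $x'\in Y_t$, a contradiction.

Thus $P^*$ and $Q^*$ are disjoint, and there is an $L(e)$-definable set $Y^*$
with $P^*\subseteq Y^*\subseteq Y'\setminus Q^*$. No point of $Y^*\triangle Y_t$
has dimension $d$ over $t$.
\end{proof}

\begin{Theorem}
\label{EI}
For every $\Ld$-definable set $X\subseteq M^m$, there is a finite tuple from
$\Meq$ which is fixed by exactly those $\Ld$-automorphisms that preserve $X$. In
other words, every imaginary of $\Td$ is interdefinable with an imaginary of
$T$.
\end{Theorem}

\begin{proof}
Write $X=\prol{n}^{-1}(Y)$ with $Y$ an $L$-definable set. Keeping $n$ fixed, we
argue by induction on $\dim Y$. We may assume that $X$ is nonempty and,
shrinking $Y$, that $Y$ is an envelope of $\prol{n}(X)$. Write $Y=Y_t$, and let
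$e$ and $Y^*$ be as in Lemma~\ref{representative}. An $\Ld$-automorphism
preserving $X$ sends $Y$ to another envelope of $\prol{n}(X)$, so it fixes $e$.
It therefore preserves $Y^*$ and the set
\[X'=X\triangle\prol{n}^{-1}(Y^*)=\prol{n}^{-1}(Y\triangle Y^*).\]
By induction, $X'$ has a code $e'$ in $\Meq$. As $X$ is determined by $X'$ and
$Y^*$, the pair $(e,e')$ is a code for $X$.
\end{proof}

\section{Generic points}

In this section, $A$ is closed and $\Gamma$ is an $\Ld(A)$-definable group in a
sort of $\Meq$. Independence is over $A$ unless another base is shown. The group
$\Lambda=\Gamma\times\Gamma$ acts on $\Gamma$ by $(b,c)\cdot a=bac^{-1}$.

\begin{Definition}
A point $a\in\Gamma$ is \emph{$k$-generic} if $\prol{k}(g\cdot a)\ind\gen{Ag}$
for every $g\in\Lambda$ with $g\ind^\Delta a$. It is \emph{generic} if it is
$k$-generic for all $k$. It is \emph{generic over} a closed set $B\supseteq A$
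if, in addition, $a\ind^\Delta B$.
\end{Definition}

\begin{Lemma}
\label{translate}
Let $B\supseteq A$ be closed and let $g\in\Lambda$ lie in $B$. If $a$ is
$k$-generic and $a\ind^\Delta B$, then $\prol{k}(g\cdot a)\ind B$ and $g\cdot a$
is $k$-generic. In particular, if $a$ is generic over $B$, so is $g\cdot a$.
\end{Lemma}

\begin{proof}
We have $\prol{k}(g\cdot a)\ind_{\gen{Ag}}B$, so the first assertion follows by
transitivity. Let $h\in\Lambda$ with $h\ind^\Delta g\cdot a$. Moving $h$ over
$\gen{A,g\cdot a}$, we may assume that $h\ind^\Delta(g,a)$. Then
$a\ind^\Delta(g,h)$. By the first assertion,
$\prol{k}(hg\cdot a)\ind\gen{Agh}$.
\end{proof}

A \emph{chain} is a $\Delta$-independent sequence $(a_0,g_1,\ldots,g_j)$, where
$j\geq0$, $a_0\in\Gamma$ and $g_i\in\Lambda$. We put $a_i=g_i\cdot a_{i-1}$ and
call $a_j$ the \emph{end} of the chain. Its \emph{$k$-weight} is the number of
$i\geq 1$ such that $\prol{k}a_i$ is not independent from $\gen{Ag_i}$.

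If $g\ind^\Delta a_j$, we can move the chain over $\gen{Aa_j}$ to make it
$\Delta$-independent from $g$, and then append $g$. This gives a chain with end
$g\cdot a_j$ and at least the same $k$-weight.

\begin{Lemma}
\label{weight}
For each $k$, the $k$-weights of chains are bounded. The end of a chain of
maximal $k$-weight is $k$-generic.
\end{Lemma}

\begin{proof}
By Corollary~\ref{QE}.3, there is an $n$ such that
$\prol{k}(g\cdot x)\in\dcl(A,\prol{n}g,\prol{n}x)$ for all $g$ and $x$. Consider
a chain with end $a$, and let $B_i=\gen{Ag_{i+1}\ldots g_j}$. Then
$B_0\supseteq\cdots\supseteq B_j=A$. Also, $a_i\ind^\Delta B_i$ and
$\prol{k}a_i\in\dcl(B_i\prol{n}a)$, since $a_i=(g_j\cdots g_{i+1})^{-1}\cdot a$.

If $\prol{n}a\ind_{B_i}B_{i-1}$, then $\prol{k}a_i\ind_{B_i}B_{i-1}$. So
$\prol{k}a_i\ind B_{i-1}$, and $i$ does not count towards the weight. Thus every
$i$ that counts satisfies $\dim(\prol{n}a/B_{i-1})<\dim(\prol{n}a/B_i)$. The
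$k$-weight is therefore at most the dimension of the sort of $\prol{n}a$.

If the end of a chain is not $k$-generic, appending a witness $g$ increases the
$k$-weight.
\end{proof}

\begin{Lemma}
\label{exist}
The set of generic points is nonempty and $\Ld$-type-definable over $A$. For
every $k$, each generic point is the end of a chain of maximal $k$-weight.
\end{Lemma}

\begin{proof}
For each $k$, let $c_k$ be the end of a chain of maximal $k$-weight. Let
$C=\gen{Ac_0c_1\ldots}$, and let $P$ be the set of $a\in\Gamma$ such that
$ac_k^{-1}\ind^\Delta c_k$ for all $k$. It is $\Ld$-type-definable over $C$, by
the conditions
\[\dim(\prol{n}c_k/A\prol{n}(ac_k^{-1}))\geq\dim(\prol{n}c_k/A),
\qquad n,k\geq0.\]
The conditions with $n\leq m$ hold for any $m$-generic $a$ with $a\ind^\Delta C$.
Such points exist by Lemma~\ref{weight}, so $P$ is nonempty.

Let $a\in P$. Appending $(ac_k^{-1},1)$ to the chain with end $c_k$, we see that
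$a$ is the end of a chain of maximal $k$-weight, for every $k$. So $a$ is
generic. Conversely, any generic $a$ with $a\ind^\Delta C$ lies in $P$. Hence
the generic points are exactly the $\Ld$-conjugates over $A$ of points of $P$,
and the lemma follows.
\end{proof}

\begin{Proposition}
\label{generic types}
For every $k$, there are finitely many $L(A)$-definable sets $Y_d$ with the
following property. For every closed $B\supseteq A$, the types
$\tp(\prol{k}a/B)$, for $a$ generic over $B$, are exactly the types over $B$ of
the $L$-generic points over $B$ of the sets $Y_d$.
\end{Proposition}

\begin{proof}
Fix $m\geq k$ and an $L(A)$-definable map $F$ such that
$\prol{k}(bc)=F(\prol{m}b,\prol{m}c)$ for all $b,c\in\Gamma$.

\begin{Claim}
\label{upgrade}
If $a$ is $m$-generic, then $\prol{k}a\equiv_A\prol{k}a'$ for some generic $a'$.
\end{Claim}

\begin{proof}
Let $c$ be generic with $c\ind^\Delta a$, and let $b=ac^{-1}$. Then
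$\prol{m}b\ind\prol{m}c$. By Lemma~\ref{amalg}, there are $\Ld$-conjugates $b'$
of $b$ and $c'$ of $c$ over $A$ such that $b'\ind^\Delta c'$ and
$(\prol{m}b',\prol{m}c')\equiv_A(\prol{m}b,\prol{m}c)$. The point $a'=b'c'$ is
generic by Lemma~\ref{translate}, and applying $F$ gives the claim.
\end{proof}

\begin{Claim}
\label{generic open}
If $a$ is generic, then every $y$ near $\prol{k}a$ satisfies
$y\equiv_A\prol{k}a'$ for some generic $a'$.
\end{Claim}

\begin{proof}
Let $(a_0,g_1,\ldots,g_j)$ be a chain of maximal $m$-weight with end $a$. Let
$w=\prol{N}(a_0,g_1,\ldots,g_j)$, with $N$ so large that:
\begin{itemize}
\item each $\prol{m}a_i$ is given by an $L(A)$-definable function of $w$, valid
on all of $\Gamma\times\Lambda^j$;
\item $\prol{m}a_i$ is not independent from $\prol{N}g_i$ whenever $i$ counts
towards the $m$-weight.
\end{itemize}
By Proposition~\ref{open}, every $w'$ near $w$ has the $L$-type over $A$ of some
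$\prol{N}(a'_0,g'_1,\ldots,g'_j)$, with $a'_0\in\Gamma$ and $g'_i\in\Lambda$. By
Lemma~\ref{near}.1, for $w'$ near $w$ the tuples
$\prol{N}a'_0,\prol{N}g'_1,\ldots,\prol{N}g'_j$ are independent, and the
dependences between $\prol{m}a'_i$ and $\prol{N}g'_i$ persist.

By Lemma~\ref{amalg}, we may then choose $a'_0,g'_1,\ldots,g'_j$ to be
$\Delta$-independent. They form a chain of maximal $m$-weight, so its end is
$m$-generic. By Lemma~\ref{near}.2, every $y$ near $\prol{k}a$ has the $L$-type
over $A$ of $\prol{k}a'_j$ for such a chain. We conclude by
Claim~\ref{upgrade}.
\end{proof}

\begin{Claim}
\label{generic closed}
For each $d$, the set $P_d$ of generic $a$ with $\dim(\prol{k}a/A)=d$ is
$\Ld$-type-definable over $A$.
\end{Claim}

\begin{proof}
Fix a generic $c$. The set $Q$ of generic $a$ with $a\ind^\Delta c$ is
$\Ld$-type-definable over $Ac$. Let $a\in Q$ and $b=ac^{-1}$. Then
$b\ind^\Delta c$, as $a$ is generic. Also $b\ind^\Delta a$, as $c$ is generic
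and $b^{-1}=ca^{-1}$. Computing the dimension of $(\prol{k}a,\prol{m}c)$ over
$A\prol{m}b$ in two ways, we get
\[\dim(\prol{m}c/A)=\dim(\prol{k}a/A)+\dim(\prol{m}c/A,\prol{m}b,\prol{k}a).\]
The left side is constant, and a lower bound on either term on the right is a
type-definable condition on $a$. So $P_d\cap Q$ is $\Ld$-type-definable over
$Ac$. Finally, $P_d$ is the set of $\Ld$-conjugates over $A$ of points of
$P_d\cap Q$.
\end{proof}

Only finitely many $P_d$ are nonempty. By Claim~\ref{generic closed} and
compactness, $\prol{k}(P_d)$ is covered by finitely many of the neighbourhoods
that Claim~\ref{generic open} provides for its points. Let $Y_d$ be their union.
It has dimension $d$.

If $a\in P_d$ is generic over $B$, then $\prol{k}a$ is $L$-generic in $Y_d$ over
$B$. Conversely, let $y$ be $L$-generic in $Y_d$ over $B$. Then $y\ind B$ and
$y\equiv_A\prol{k}a$ for some generic $a$. By Lemma~\ref{amalg}, we may choose
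$a$ with $a\ind^\Delta B$ and $\prol{k}a\equiv_By$.
\end{proof}

Let $\Sigma_\Gamma$ be the set of $L$-formulas $\phi(x,e)$, with $e\in\Meq$,
such that $\phi(\prol{\omega}a,e)$ holds for all $a$ generic over $\gen{Ae}$.

\begin{Corollary}
\label{definable}
The set $\Sigma_\Gamma$ is a consistent partial type, closed under conjunctions
and consequences. It is $L$-definable over $A$: for each $\phi(x,y)$, the set of
$e$ with $\phi(x,e)\in\Sigma_\Gamma$ is $L(A)$-definable.
\end{Corollary}

\begin{proof}
Suppose that $\phi$ only involves the variables of $\prol{k}$, and let
$B\supseteq Ae$ be closed. By Proposition~\ref{generic types},
$\phi(\prol{k}a,e)$ holds for all $a$ generic over $B$ if and only if
$\phi(x,e)$ defines a large subset of each $Y_d$. This condition does not depend
on $B$, and it is $L(A)$-definable in $e$. Consistency follows from
Lemma~\ref{exist}.
\end{proof}

\section{Groups}

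We keep $A$ and $\Gamma$ as in the previous section. We first find coordinates
in which the group law is $L$-definable everywhere, and not only generically.
The use of germs of two-sided translations comes from Hrushovski \cite{Hru}; see
also \cite[Proposition~3.4]{HRK}.

\begin{Proposition}
\label{coordinates}
Let $h$ be an $\Ld(A)$-definable map on $\Gamma$. There are an injective
$\Ld(A)$-definable map $\varphi$ on $\Gamma$ and $L(A)$-definable maps $\pi$,
$\mu$ and $\nu$ such that, for all $a,b\in\Gamma$,
\[h(a)=\pi(\varphi(a)),\qquad\varphi(ab)=\mu(\varphi(a),\varphi(b)),\qquad
\varphi(a^{-1})=\nu(\varphi(a)).\]
If $\Gamma\subseteq M^m$, then $\varphi$ can be chosen real-valued.
\end{Proposition}

\begin{proof}
We may assume that $h=\prol{k}$ for some $k$, by Corollary~\ref{QE}.3. Then
injectivity follows from the first identity. We may also ignore $\nu$: given
$\varphi$, $\pi$ and $\mu$, the map $a\mapsto(\varphi(a),\varphi(a^{-1}))$ has
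all three properties.

By Corollary~\ref{QE}.3, there is an operation $*$ on infinite tuples, each
coordinate of which is an $L(A)$-definable function of finitely many variables,
such that $\prol{\omega}a*\prol{\omega}b=\prol{\omega}(ab)$ for $a,b\in\Gamma$.
There are also an integer $n$ and an $L(A)$-definable map $H$ such that
\[h(a)=H(\prol{n}b,\prol{n}(bac),\prol{n}c)\quad\text{for all }a,b,c\in\Gamma.\]
Let $p$ be the projection of an infinite tuple to the coordinates of $\prol{n}$.

We say that an $L$-formula $\phi(x,y)$ with parameters holds \emph{generically}
if it belongs to $\Sigma_{\Gamma\times\Gamma}$. Let $\Omega$ be the set of
$L$-conjugates over $A$ of the tuples $\prol{\omega}a$, for $a\in\Gamma$. By
saturation, it is $L$-type-definable over $A$. For every $z\in\Omega$:
\begin{enumerate}
\item[(i)] $p((x*z)*y)=p(x*(z*y))$ holds generically;
\item[(ii)] if $\phi(x,y)$ holds generically, then so do $\phi(x*z,y)$ and
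$\phi(x,z*y)$.
\end{enumerate}
For $z=\prol{\omega}a$, these follow from associativity and from
Lemma~\ref{translate} for the group $\Gamma\times\Gamma$. They extend to
$\Omega$ because $L$-automorphisms over $A$ preserve
$\Sigma_{\Gamma\times\Gamma}$, by Corollary~\ref{definable}.

Let $f_z(x,y)=p((x*z)*y)$. This involves only finitely many coordinates of $z$.
By Corollary~\ref{definable}, generic equality of $f_z$ and $f_{z'}$ is an
$L(A)$-definable equivalence relation. Let $[z]$ be the class of $z$, and put
$\varphi(a)=[\prol{\omega}a]$. Define $\pi([z])$ to be the element to which
$H(p(x),f_z(x,y),p(y))$ is generically equal, when there is one. Then $\pi$ is
$L(A)$-definable and $\pi\circ\varphi=h$.

To define $\mu$, let $f_{z,w}(x,y)=p((x*z)*(w*y))$.

\begin{Claim}
Let $z,z',w,w'\in\Omega$ with $[z]=[z']$ and $[w]=[w']$. Then
$f_{z,w}=f_{z',w'}$ generically.
\end{Claim}

\begin{proof}
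By (ii), we may substitute $w*y$ for $y$ in $f_z=f_{z'}$. This gives
$f_{z,w}=f_{z',w}$ generically. By (i), we have $p(x*(w*y))=p(x*(w'*y))$
generically. Substituting $x*z'$ for $x$ gives $f_{z',w}=f_{z',w'}$ generically.
\end{proof}

By compactness, the claim remains true on some $L(A)$-definable set
$\Omega_0\supseteq\Omega$. For $z,w\in\Omega_0$, put $\mu([z],[w])=[u]$ if
$f_{z,w}=f_u$ generically. This is a well-defined partial $L(A)$-definable map,
and $\mu(\varphi(a),\varphi(b))=\varphi(ab)$ for all $a,b\in\Gamma$.

Now assume that $\Gamma\subseteq M^m$, so that $h=\prol{k}$ is real-valued. Let
\[\psi(a)=(h(a),r(\varphi(a))),\]
with $r$ as in Lemma~\ref{real part}. This map is injective and real-valued. We
have $\psi(a)\in\dcl(A\varphi(a))$ and $\dim(\varphi(a)/A\psi(a))=0$. So
$\psi(ab)\in\dcl(A\varphi(a)\varphi(b))$ has dimension $0$ over
$A\psi(a)\psi(b)$. Since it is real,
\[\psi(ab)\in\acl(A\psi(a)\psi(b))\quad\text{for all }a,b\in\Gamma.\]
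By Corollary~\ref{QE}.3, there are an integer $N$ and an $L(A)$-definable map
$\mu_0$ such that $\psi(ab)=\mu_0(\prol{N}\psi(a),\prol{N}\psi(b))$. By
Lemma~\ref{differentiate}, $\prol{N}\psi(ab)$ is an $L(A)$-definable function of
$\prol{N}\psi(a)$, $\prol{N}\psi(b)$ and $\psi(ab)$. It is therefore an
$L(A)$-definable function of $\prol{N}\psi(a)$ and $\prol{N}\psi(b)$ alone. So
we may replace $\varphi$ by the real-valued map $\prol{N}\circ\psi$.
\end{proof}

We can now prove the main theorem. The target is a group of germs, in the manner
of Weil \cite{Wei}. The final step, covering a group by finitely many translates
of a large subset, is the argument of \cite{Pil88}.

\begin{Theorem}
\label{main}
Let $K\models\Td$, let $A\subseteq K$ be $\Ld$-definably closed, and let
$\Gamma$ be a group which is $\Ld$-interpretable in $K$ over $A$. Then there are
a group $G$, $L$-interpretable over $A$, and a group embedding
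$\iota:\Gamma\to G$, $\Ld$-definable over $A$, with dense image. They can be
chosen so that the following also hold.
\begin{enumerate}
\item A given $\Ld(A)$-definable subset of $\Gamma$ is the preimage of an
$L(A)$-definable subset of $G$.
\item If $\Gamma\subseteq K^m$, then $G$ is $L$-definably isomorphic to an
$L$-definable group whose domain is a subset of some $K^n$. This group and the
isomorphism can be defined over any $L$-elementary substructure of $K$
containing $A$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $K\preccurlyeq M$, and we replace $A$ by the closed set
$\dcl(A)$. By Theorem~\ref{EI} and compactness, $\Gamma$ is a finite union of
$\Ld(A)$-definable pieces which inject $\Ld(A)$-definably into sorts of $\Meq$.
A finite disjoint union of sorts embeds in a single sort. So we may assume that
$\Gamma$ lies in a sort of $\Meq$.

Apply Proposition~\ref{coordinates} to the characteristic function $h$ of the
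given subset, with $\varphi$ real-valued if $\Gamma$ is real. Let $Y$ be an
$L(A)$-definable envelope of $\varphi(\Gamma)$, and let $d=\dim Y$. Let
$\mathcal B$ be the group of $L$-definable bijections between large subsets of
$Y$, two of them being identified if they agree on a large subset.

Let $Y_0$ be the set of $y\in Y$ such that, for all $x$ in a large subset of
$Y$, both $\mu(y,x)$ and $\mu(\nu(y),x)$ lie in $Y$ and
\[\mu(\nu(y),\mu(y,x))=x=\mu(y,\mu(\nu(y),x)),\qquad\mu(\mu(y,x),\nu(x))=y.\]
This set is $L(A)$-definable. The conditions hold for all
$x,y\in\varphi(\Gamma)$, so $\varphi(\Gamma)\subseteq Y_0$ by density. For
$y\in Y_0$, the map $\mu(y,\cdot)$ defines an element $j(y)$ of $\mathcal B$.
The last identity shows that $j$ is injective. By density again,
$\iota=j\circ\varphi$ is a group embedding.

Let $Z=j(Y_0)$. Since dimension is definable, the products of any bounded number
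of elements of $Z\cup Z^{-1}$ form an $L(A)$-interpretable set, and the group
operations between these sets are $L(A)$-definable. Note that $Z$ is an envelope
of $\iota(\Gamma)$. Put
\[G=\{g\in\mathcal B:gZ\approx Z\}.\]
This is a subgroup of $\mathcal B$ contained in $ZZ^{-1}$, so it is
$L$-interpretable over $A$. For $a\in\Gamma$, the set $\iota(a)Z$ is another
envelope of $\iota(\Gamma)$. Hence $\iota(\Gamma)\subseteq G$. It follows that
$Z_0=Z\cap G$ is large in $Z$, and that $gZ_0\approx Z_0$ for all $g\in G$. Item
1 holds because $h=\pi\circ j^{-1}\circ\iota$.

\begin{Claim}
The set $Z_0$ is large in $G$. In particular, $\iota(\Gamma)$ is dense in $G$.
\end{Claim}

\begin{proof}
Let $g\in G$ and let $z$ be $L$-generic in $Z_0$ over $Ag$. Then $gz\in Z_0$ and
$\dim(g/A)=\dim(g/Az)=\dim(gz/Az)\leq d$. So $\dim G=d$. Now suppose that
$\dim(g/A)=d$, and let $g'=gz^{-1}\in G$. Then $\dim(g',z/A)=2d$, so $z$ is
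$L$-generic in $Z_0$ over $Ag'$. Hence $g=g'z\in Z_0$.
\end{proof}

It remains to prove item 2. Here $j^{-1}$ identifies $Z_0$ with a set of real
tuples. Let $g_0,\ldots,g_d$ be independent $L$-generic points of $G$ over $A$.
For any $g\in G$,
\[\textstyle\sum_i\dim(g_i/Ag)\geq\dim(g_0,\ldots,g_d/Ag)\geq(d+1)d-d
>(d+1)(d-1).\]
So some $g_i$ is $L$-generic over $Ag$, and then $g_ig\in Z_0$. Thus
$G=\bigcup_ig_i^{-1}Z_0$. The existence of $d+1$ such elements is an
$L(A)$-statement, so we can find them in any $L$-elementary substructure of $K$
containing the original parameters. Send $g\in G$ to $(i,j^{-1}(g_ig))$, where
$i$ is least such that $g_ig\in Z_0$. This is an $L$-definable injection of $G$
into real tuples, and we transport the group law along it.
\end{proof}

If $T$ eliminates imaginaries, for instance if it is o-minimal, then $G$ can be
taken $L$-definable in the field sort over $A$, for every interpretable
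$\Gamma$. In general, item 2 does not extend to interpretable groups. The value
group of a $p$-adically closed field is infinite of dimension $0$, so by
Corollary~\ref{QE}.3 every $\Ld$-definable map from it to the field has finite
image.

\end{document}
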